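\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\def\cF{\mathscr{F}}
\def\cG{\mathscr{G}}
\def\cW{\mathscr{W}}
\def\cX{\mathscr{X}}
\def\dual{\operatorname{D}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Hl{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\id{\operatorname{id}}
\def\Image{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}
\def\mod{\operatorname{mod}}
\def\opp{\operatorname{op}}
\def\Tor{\operatorname{Tor}}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\setlength{\parindent}{0pt}
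\setlength{\parskip}{7pt}

\title[Higher wide subcategories and algebra epimorphisms]
{Higher wide subcategories and algebra epimorphisms: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herschend, J\o rgensen, and Vaso parametrised the functorially finite
wide subcategories of a $d$-cluster tilting subcategory
$\cF \subseteq \mod(\Phi)$ by $d$-pseudoflat epimorphisms of
$d$-homological pairs $(\Phi,\cF) \to (\Gamma,\cG)$.

\bigskip
\noindent
We prove their theorem, over any field, by short computations with
modules.  The algebra attached to a subcategory $\cW$ consists of the
natural endomorphisms of its forgetful functor.  All morphisms in $\cW$
are linear over this algebra, so $d$-kernels and $d$-cokernels supply
the resolutions needed to recognise $\cW$ as a $d$-cluster tilting
subcategory.  Neither derived categories nor the theory of $d$-abelian
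categories are used.

\bigskip
\noindent
The proof also identifies the subcategories which correspond to
arbitrary epimorphisms of $d$-homological pairs.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Fix an integer $d \geqslant 1$.  We give an elementary proof of the main
theorem of \cite{HJV}, which describes wide subcategories of $d$-cluster
tilting subcategories in terms of algebra epimorphisms.  The classic
case $d=1$ is proved along with the others.

\subsection{Outline}
Let $\Phi$ be a finite dimensional algebra and
$\cF \subseteq \mod(\Phi)$ one of Iyama's $d$-cluster tilting
subcategories, see Definition \ref{def:cluster_tilting}.  Then
$(\Phi,\cF)$ is known as a {\em $d$-homological pair}.  Jasso showed in
\cite{J} that $\cF$ has a homological algebra of its own, based on
$d$-kernels, $d$-cokernels, and $d$-extensions.  The additive
subcategories closed under these three operations are the {\em wide}
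ones, see Definition \ref{def:wide}.  They were introduced in
\cite{HJV} and have been studied further in \cite{F}, \cite{HJ},
\cite{Kv2}.

Theorem A below is the classification of the functorially finite wide
subcategories of $\cF$.  We prove it by treating the closure conditions
separately.  Closure under $d$-kernels and $d$-cokernels already
produces an algebra epimorphism; this is Theorem B.  Closure under
$d$-extensions then amounts to the vanishing of one $\Tor$ group.

\subsection{Classic background: Algebra epimorphisms and subcategories}
Restriction of scalars along an epimorphism $\phi : \Phi \to \Gamma$
is a full embedding $\phi_* : \mod(\Gamma) \to \mod(\Phi)$.  The
subcategories obtained in this way, with $\Gamma$ finite dimensional,
are the functorially finite additive subcategories closed under kernels
and cokernels.  This goes back to Gabriel and de la Pe\~{n}a \cite{GP},
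Geigle and Lenzing \cite{GL}, and Iyama \cite[thm.\ 1.6.1]{I2}.
Schofield showed that closure under extensions corresponds to
$\Tor_1^{\Phi}(\Gamma,\Gamma) = 0$, see \cite[thm.\ 4.8]{Sc}.  The
combined statement can be found in \cite[prop.\ 4.1]{MS}.

\subsection{This paper: A direct proof in higher dimensions}
An epimorphism of $d$-homological pairs
$\phi : (\Phi,\cF) \to (\Gamma,\cG)$ is an algebra epimorphism for which
$\phi_*$ carries $\cG$ into $\cF$, and $d$-pseudoflatness means
$\Tor_d^{\Phi}(\Gamma,\Gamma) = 0$; see Definition
\ref{def:epimorphism}.

{\bf Theorem A} (Herschend--J\o rgensen--Vaso \cite[thm.\ A]{HJV}){\bf . }
{\em
For each $d$-homological pair $(\Phi,\cF)$, the assignment
$\phi \mapsto \phi_*(\cG)$ induces a bijection
\[
  \left\{
    \begin{array}{l}
      \mbox{$d$-pseudoflat epimorphisms} \\
      \mbox{$\phi : (\Phi,\cF) \to (\Gamma,\cG)$,} \\
      \mbox{up to equivalence}
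    \end{array}
  \right\}
  \rightarrow
  \left\{
    \begin{array}{l}
      \mbox{functorially finite} \\
      \mbox{wide subcategories of $\cF$}
    \end{array}
  \right\}.
\]
}

The original proof takes up Sections 4--6 and part of Section 3 of
\cite{HJV}.  Given a functorially finite wide subcategory $\cW$, it
shows that $\cW$ is a projectively generated $d$-abelian category,
obtains $\cG$ from Jasso's embedding theorem \cite[thm.\ 3.20]{J}, and
then identifies a quasi-inverse of the embedding with restriction of
scalars.  In the other direction, both functorial finiteness and closure
under $d$-extensions are established in derived categories.

A second approach is due to Kvamme \cite{Kv2}.  From a theory of
$d$-extension closed subcategories of exact categories, he deduces that
a wide subcategory of $\cF$ is $d$-cluster tilting in a unique wide
subcategory of the ambient abelian category.  This holds in any abelian
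category and without functorial finiteness, a generality which we do not
attempt.  On this route the algebra $\Gamma$ still has to be supplied by
the case $d=1$.

Our proof passes through the following statement.

{\bf Theorem B. }
{\em
For each $d$-homological pair $(\Phi,\cF)$, the assignment
$\phi \mapsto \phi_*(\cG)$ induces a bijection
\[
  \left\{
    \begin{array}{l}
      \mbox{epimorphisms} \\
      \mbox{$\phi : (\Phi,\cF) \to (\Gamma,\cG)$,} \\
      \mbox{up to equivalence}
    \end{array}
  \right\}
  \rightarrow
  \left\{
    \begin{array}{l}
      \mbox{functorially finite additive} \\
      \mbox{subcategories of $\cF$ closed under} \\
      \mbox{$d$-kernels and $d$-cokernels}
    \end{array}
  \right\}.
\]
}

Three observations replace the machinery described above.
\begin{enumerate}
\setlength\itemsep{4pt}

  \item  If $\Gamma$ is the algebra of natural endomorphisms of the
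  forgetful functor on $\cW$, then each morphism in $\cW$ is
  $\Gamma$-linear by definition.  Starting from a free presentation, one
  $d$-cokernel and one $d$-kernel resolve an arbitrary $\Gamma$-module
  by $\cW$ on both sides.  This removes the embedding theorem, and the
  uniqueness of $\Gamma$ becomes an instance of Yoneda's Lemma.

  \item  For $f \in \cF$, a $\cG$-resolution of
  $f \otimes_{\Phi} \Gamma$ splits by the universal property of the
  tensor product.  This gives functorial finiteness.

  \item  If $\phi$ is $d$-pseudoflat and $E$ is a $d$-exact sequence
  with end terms in $\phi_*(\cG)$, then $E \otimes_{\Phi} \Gamma$ is an
  equivalent sequence with all terms in $\phi_*(\cG)$.  This gives
  closure under $d$-extensions.

\end{enumerate}
Beyond basic homological algebra, we use only Fitting's Lemma, Yoneda's
Lemma, and the tensor product criterion for ring epimorphisms.  All the
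facts we need about $d$-cluster tilting subcategories are proved below.

Some ingredients are borrowed.  Recovering an algebra from a forgetful
functor is the familiar idea behind Tannaka duality.  Claim (i) in the
proof of Proposition \ref{pro:surjective} is the argument of
\cite[prop.\ 4.5(ii)]{HJV} written with elements, and the ``if'' part of
Proposition \ref{pro:pseudoflat} condenses an argument from
\cite[props.\ 4.7 and 6.4]{HJV}.  The conclusion
$f \otimes_{\Phi} \Gamma \in \cG$ is proved by other means in
\cite[prop.\ 5.5]{HJV}.  Resolutions by $\cW$ on both sides also
describe the ambient wide subcategory in \cite{Kv2}.  Theorems B and C
of \cite{HJV}, a sufficient criterion for wideness and a family of
examples, are separate results which we do not discuss.

Here is the plan: Section \ref{sec:definitions} fixes terminology,
Section \ref{sec:properties} contains four known lemmas with their
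proofs, and Sections \ref{sec:B} and \ref{sec:A} contain the proofs of
Theorems B and A.

\section{Definitions}
\label{sec:definitions}

The notions in this section are taken from \cite{HJV}, \cite{I1}, and
\cite{J}.

\begin{Setup}
We work over an arbitrary field $k$.  The letters $\Phi$ and $\Gamma$
denote finite dimensional $k$-algebras, $\mod(\Phi)$ is the category of
finite dimensional right $\Phi$-modules, and $\dual = \Hom_k(-,k)$.  The
formula $\Ext^{[1,n]}(x,y) = 0$ abbreviates $\Ext^i(x,y) = 0$ for
$1 \leqslant i \leqslant n$; it imposes no condition if $n=0$.
Subcategories are full.  They are called {\em additive} if they are
closed under isomorphisms, finite direct sums, and direct summands.
\hfill $\Box$
\end{Setup}

\begin{Definition}
[Functorial finiteness]
Let $\cX$ be a subcategory of some category.  An
{\em $\cX$-preenvelope} of an object $m$ is a morphism $m \to x$ with
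$x \in \cX$ through which all morphisms from $m$ to objects of $\cX$
factor.  Reversing the arrows defines {\em $\cX$-precovers}.  If each
object of the ambient category has both, then $\cX$ is
{\em functorially finite}.
\hfill $\Box$
\end{Definition}

\begin{Definition}
[$d$-cluster tilting subcategories]
\label{def:cluster_tilting}
A subcategory $\cF \subseteq \mod(\Phi)$ is {\em $d$-rigid} if
$\Ext_{\Phi}^{[1,d-1]}(\cF,\cF) = 0$.  It is {\em $d$-cluster tilting},
and $(\Phi,\cF)$ is a {\em $d$-homological pair}, if it is functorially
finite and
\[
  \cF = \{ m \mid \Ext_{\Phi}^{[1,d-1]}(\cF,m) = 0 \}
      = \{ m \mid \Ext_{\Phi}^{[1,d-1]}(m,\cF) = 0 \}.
\]
Such an $\cF$ is additive and $d$-rigid, and contains $\Phi$ and
$\dual\Phi$.
\hfill $\Box$
\end{Definition}

\begin{Definition}
[$d$-kernels and $d$-cokernels]
\label{def:d-kernels}
Let $(\Phi,\cF)$ be a $d$-homological pair.  A diagram
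$f_{d+1} \to \cdots \to f_0$ in $\cF$ gives a {\em $d$-kernel} of
$f_1 \to f_0$ if
\[
  0 \to \Hom_{\Phi}(f,f_{d+1}) \to \cdots \to \Hom_{\Phi}(f,f_0)
\]
is exact for all $f \in \cF$.  It gives a {\em $d$-cokernel} of
$f_{d+1} \to f_d$ if
\[
  0 \to \Hom_{\Phi}(f_0,f) \to \cdots \to \Hom_{\Phi}(f_{d+1},f)
\]
is exact for all $f \in \cF$.  If it does both, then it is a
{\em $d$-exact sequence}.
\hfill $\Box$
\end{Definition}

\begin{Definition}
[Wide subcategories]
\label{def:wide}
An additive subcategory $\cW \subseteq \cF$ is:
\begin{enumerate}
\setlength\itemsep{4pt}

  \item  {\em Closed under $d$-kernels} if, for each morphism in $\cW$,
  some $d$-kernel in $\cF$ has all its terms in $\cW$.

  \item  {\em Closed under $d$-cokernels} if the same holds for
  $d$-cokernels.

  \item  {\em Closed under $d$-extensions} if each $d$-exact sequence in
  $\cF$ with both end terms in $\cW$ is Yoneda equivalent to one with
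  all terms in $\cW$.

\end{enumerate}
It is {\em wide} if it has all three properties.
\hfill $\Box$
\end{Definition}

A $d$-exact sequence is an exact sequence of modules, see Lemma
\ref{lem:dictionary}, and Yoneda equivalence means equality of classes
in $\Ext_{\Phi}^d$.  One could instead ask for a chain map which is the
identity on the end terms, as in \cite[sec.\ 2]{HJ}.  Our proof covers
both readings: It uses the weaker one when (iii) is assumed, and
establishes the stronger one when (iii) is to be proved.

\begin{Definition}
[Epimorphisms of $d$-homological pairs]
\label{def:epimorphism}
Let $(\Phi,\cF)$ and $(\Gamma,\cG)$ be $d$-homological pairs.  An
{\em epimorphism} $\phi : (\Phi,\cF) \to (\Gamma,\cG)$ is an algebra
homomorphism $\phi : \Phi \to \Gamma$ which is an epimorphism of rings,
such that the essential image $\phi_*(\cG)$ is contained in $\cF$.  We
call it {\em $d$-pseudoflat} when $\Tor_d^{\Phi}(\Gamma,\Gamma) = 0$.

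It is {\em equivalent} to $\phi' : (\Phi,\cF) \to (\Gamma',\cG')$ if
some algebra isomorphism $\gamma : \Gamma \to \Gamma'$ satisfies
$\gamma\phi = \phi'$ and $\gamma_*(\cG') = \cG$.  (By Definition
\ref{def:cluster_tilting}, it makes no difference to ask only for
$\gamma_*(\cG') \subseteq \cG$.)
\hfill $\Box$
\end{Definition}

\begin{Remark}
[Ring epimorphisms]
\label{rmk:ring_epi}
By \cite[prop.\ 1.1]{Si}, a homomorphism $\phi : \Phi \to \Gamma$ is an
epimorphism of rings if and only if multiplication
$\Gamma \otimes_{\Phi} \Gamma \to \Gamma$ is bijective, that is,
$a \otimes 1 = 1 \otimes a$ for all $a \in \Gamma$.  This holds if and
only if $\phi_* : \mod(\Gamma) \to \mod(\Phi)$ is full.  Indeed, if
$\beta : x \to y$ is a $\Phi$-linear map of $\Gamma$-modules and
$v \in x$, then the map $a \otimes b \mapsto \beta(va)b$ turns
$a \otimes 1 = 1 \otimes a$ into $\beta(va) = \beta(v)a$.  For the
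converse, apply fullness to the $\Phi$-linear map
$a \mapsto a \otimes 1$.

When $\phi$ is an epimorphism, we therefore identify $\mod(\Gamma)$ with
a full subcategory of $\mod(\Phi)$ and omit $\phi_*$ from the notation.
This subcategory is additive and closed under kernels and cokernels.
For $m \in \mod(\Phi)$ there are natural maps
\[
  \eta_m : m \to m \otimes_{\Phi} \Gamma
  \;\;,\;\;
  \varepsilon_m : \Hom_{\Phi}(\Gamma,m) \to m.
\]
By adjointness, each morphism from $m$ to a $\Gamma$-module factors
uniquely through $\eta_m$, and each morphism from a $\Gamma$-module to
$m$ factors uniquely through $\varepsilon_m$.  In particular, $\eta_m$
is invertible for $m \in \mod(\Gamma)$.
\hfill $\Box$
\end{Remark}

\section{Properties of $d$-cluster tilting subcategories}
\label{sec:properties}

Nothing in this section is new; the proofs are included so that the
whole argument is on display.  We write $\Hom$ and $\Ext$ for
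$\Hom_{\Phi}$ and $\Ext_{\Phi}$.  The first lemma is ordinary dimension
shifting.

\begin{Lemma}
\label{lem:shift}
Let $\cdots \to x_1 \to x_0 \to x \to 0$ be exact in $\mod(\Phi)$ and
let $n \geqslant 1$.  If $y$ is a module with
$\Ext^{[1,n-1]}(x_j,y) = 0$ for $0 \leqslant j \leqslant n-1$, then
there is an exact sequence
\[
  0 \to \Hl^n \Hom(x_{\bullet},y) \to \Ext^n(x,y) \to \Ext^n(x_0,y).
\]
\end{Lemma}

\begin{proof}
Set $z = \Ker(x_0 \to x)$.  The kernel of
$\Ext^n(x,y) \to \Ext^n(x_0,y)$ is isomorphic to the cokernel of
$\Ext^{n-1}(x_0,y) \to \Ext^{n-1}(z,y)$.  For $n=1$ this cokernel is
$\Hl^1 \Hom(x_{\bullet},y)$, because $\Hom(z,y)$ is the space of
$1$-cocycles.  For $n \geqslant 2$ we have
$\Ext^{n-1}(x_0,y) = \Ext^{n-1}(x_1,y) = 0$.  So the cokernel is
$\Ext^{n-1}(z,y)$, and this is $\Hl^n \Hom(x_{\bullet},y)$ by induction
applied to $\cdots \to x_2 \to x_1 \to z \to 0$.
\end{proof}

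\begin{Definition}
[Short resolutions]
Let $\cX \subseteq \mod(\Phi)$ be an additive subcategory.  Exact
sequences
\[
  0 \to x_{d-1} \to \cdots \to x_0 \to m \to 0
  \;\;,\;\;
  0 \to m \to x^0 \to \cdots \to x^{d-1} \to 0
\]
with all $x_i$, $x^i$ in $\cX$ are called a {\em short $\cX$-resolution}
and a {\em short $\cX$-coresolution} of $m$, respectively.
\hfill $\Box$
\end{Definition}

\begin{Lemma}
\label{lem:dictionary}
Let $\cX \subseteq \mod(\Phi)$ be an additive subcategory.
\begin{enumerate}
\setlength\itemsep{4pt}

  \item  If $\Ext^{[1,d-1]}(\cX,y) = 0$, then short $\cX$-coresolutions
  stay exact under $\Hom(-,y)$.

  \item  If $\Ext^{[1,d-1]}(y,\cX) = 0$, then short $\cX$-resolutions
  stay exact under $\Hom(y,-)$.

  \item  Let $(\Phi,\cF)$ be a $d$-homological pair.  A diagram
  $f_{d+1} \to \cdots \to f_0$ in $\cF$ gives a $d$-kernel if and only
  if $0 \to f_{d+1} \to \cdots \to f_0$ is exact, and a $d$-cokernel if
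  and only if $f_{d+1} \to \cdots \to f_0 \to 0$ is exact.

\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Read a short coresolution of $m$ as a resolution of $x^{d-1}$ which
has $m$ in degree $d-1$.  Use left exactness of $\Hom(-,y)$ and Lemma
\ref{lem:shift} for $1 \leqslant n \leqslant d-1$.  Part (ii) is dual.

(iii): A $d$-kernel is exact, as we see by taking $f = \Phi$ in
Definition \ref{def:d-kernels}.  Conversely, if
$0 \to f_{d+1} \to \cdots \to f_0$ is exact, then $f_{d+1},\ldots,f_2$
form a short $\cF$-resolution of $\Ker(f_1 \to f_0)$.  Now use (ii) and
left exactness of $\Hom(f,-)$.  The case of $d$-cokernels is dual.
\end{proof}

From now on we use part (iii) without comment.  For the next lemma, see
\cite[sec.\ 2.2]{I1} and \cite[prop.\ 4.4]{Kv1}.

\begin{Lemma}
\label{lem:recognition}
An additive subcategory $\cX \subseteq \mod(\Phi)$ is $d$-cluster
tilting if and only if it is $d$-rigid and each module has a short
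$\cX$-resolution and a short $\cX$-coresolution.
\end{Lemma}

\begin{proof}
``If'': Consider the map $x_0 \to m$ in a short resolution.  By Lemma
\ref{lem:dictionary}(ii) with $y \in \cX$, it is an $\cX$-precover.  If
$\Ext^{[1,d-1]}(m,\cX) = 0$, then the same lemma with $y=m$ shows that
it splits, so $m \in \cX$.  These statements and their duals show that
$\cX$ is $d$-cluster tilting.

``Only if'': We may assume $d \geqslant 2$.  Precovers are surjective
because $\Phi \in \cX$.  Starting with $z_0 = m$, they give exact
sequences $0 \to z_{j+1} \to x_j \to z_j \to 0$.  For $x \in \cX$, the
long exact sequence shows $\Ext^1(x,z_{j+1}) = 0$ and
$\Ext^i(x,z_{j+1}) \cong \Ext^{i-1}(x,z_j)$ for
$2 \leqslant i \leqslant d-1$.  By induction, $\Ext^{[1,j]}(\cX,z_j) = 0$
for $j \leqslant d-1$.  Hence $z_{d-1} \in \cX$, which gives a short
resolution of $m$.  Coresolutions are obtained dually.
\end{proof}

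The last lemma is part of Iyama's \cite[prop.\ A.1]{I1}.

\begin{Lemma}
\label{lem:representatives}
Let $(\Phi,\cF)$ be a $d$-homological pair and $f',f'' \in \cF$.  Each
class in $\Ext^d(f'',f')$ is represented by a $d$-exact sequence in
$\cF$.
\end{Lemma}

\begin{proof}
We may assume $d \geqslant 2$.  A pushout of a truncated projective
resolution of $f''$ represents the class by an exact sequence
\begin{equation}
\label{equ:pushout}
  0 \to f' \to e \to q^0 \to \cdots \to q^{d-2} \to q^{d-1} \to 0,
\end{equation}
where $q^0,\ldots,q^{d-2}$ are projective and $q^{d-1} = f''$.  Choose a
short $\cF$-coresolution $0 \to e \to h^0 \to \cdots \to h^{d-1} \to 0$.
It stays exact under each $\Hom(-,q^i)$ by Lemma
\ref{lem:dictionary}(i), so $e \to q^0$ extends to a chain map
$\alpha : h^{\bullet} \to q^{\bullet}$.  Both complexes have cohomology
only in degree $0$, and $\Hl^0(\alpha)$ is surjective with kernel $f'$.
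The mapping cone, with differential
$(a,b) \mapsto (-\partial a,\alpha a + \partial b)$, therefore gives an
exact sequence
\[
  0 \to f' \to h^0 \to h^1 \oplus q^0 \to \cdots
    \to h^{d-1} \oplus q^{d-2} \to q^{d-1} \to 0
\]
with terms in $\cF$.  The map $e \to h^0$ and the inclusions of the
$q^i$ form a chain map from \eqref{equ:pushout} to this sequence which
is the identity on the end terms.
\end{proof}

\section{Proof of Theorem B}
\label{sec:B}

The three propositions of this section show, in turn, that the map in
Theorem B is well defined, surjective, and injective.

\begin{Setup}
For the rest of the paper we fix a $d$-homological pair $(\Phi,\cF)$.
\hfill $\Box$
\end{Setup}

\begin{Proposition}
\label{pro:well_defined}
Let $\phi : (\Phi,\cF) \to (\Gamma,\cG)$ be an epimorphism, and view
$\cG$ as an additive subcategory of $\cF$ by Remark \ref{rmk:ring_epi}.
\begin{enumerate}
\setlength\itemsep{4pt}

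  \item  $\cG$ is closed under $d$-kernels and $d$-cokernels.

  \item  If $f \in \cF$, then $f \otimes_{\Phi} \Gamma$ and
  $\Hom_{\Phi}(\Gamma,f)$ are in $\cG$.

  \item  $\cG$ is functorially finite in $\cF$.

\end{enumerate}
\end{Proposition}

\begin{proof}
(i): The kernel of a morphism in $\cG$ is a $\Gamma$-module, so it has a
short $\cG$-resolution by Lemma \ref{lem:recognition}.  This gives a
$d$-kernel in $\cF$ with terms in $\cG$.  The case of $d$-cokernels is
dual.

(ii): Let $\pi : g_0 \to f \otimes_{\Phi} \Gamma$ be the surjection in a
short $\cG$-resolution.  This resolution is also a short
$\cF$-resolution in $\mod(\Phi)$, so Lemma \ref{lem:dictionary}(ii)
gives $\alpha : f \to g_0$ with $\pi\alpha = \eta_f$.  Since $g_0$ is a
$\Gamma$-module, $\alpha = \sigma\eta_f$ for some $\sigma$.  Then
$\pi\sigma\eta_f = \eta_f$, and uniqueness of factorisations through
$\eta_f$ gives $\pi\sigma = \id$.  Thus $f \otimes_{\Phi} \Gamma$ is a
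summand of $g_0$.  The dual argument, with $\varepsilon_f$ and a short
$\cG$-coresolution, applies to $\Hom_{\Phi}(\Gamma,f)$.

(iii): By (ii), $\eta_f$ is a $\cG$-preenvelope and $\varepsilon_f$ is a
$\cG$-precover.
\end{proof}

\begin{Construction}
\label{con:inverse}
Let $\cW \subseteq \cF$ be an additive subcategory,
$U : \cW \to \mod(k)$ the forgetful functor, and set
\[
  \Gamma_{\cW} = \End(U)^{\opp}.
\]
So an element $a \in \Gamma_{\cW}$ is a family of $k$-linear maps
$w \to w$, $v \mapsto va$, indexed by $w \in \cW$ and commuting with all
morphisms in $\cW$.  The product is given by $v(ab) = (va)b$.  The
action of $\Phi$ defines an algebra homomorphism
$\phi_{\cW} : \Phi \to \Gamma_{\cW}$.

Each $w \in \cW$ is a right $\Gamma_{\cW}$-module whose restriction
along $\phi_{\cW}$ is the $\Phi$-module $w$.  Let $\cG_{\cW}$ be the
category of these $\Gamma_{\cW}$-modules.  By definition,
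\begin{equation}
\label{equ:linear}
  \mbox{each morphism in $\cW$ is $\Gamma_{\cW}$-linear.}
\end{equation}
In particular, the module structures are compatible with direct sums.

A pair $(s,u)$ with $s \in \cW$ and $u \in s$ {\em represents} $U$ if
\begin{equation}
\label{equ:evaluation}
  \Hom_{\Phi}(s,w) \to w
  \;\;,\;\;
  \alpha \mapsto \alpha(u)
\end{equation}
is bijective for each $w \in \cW$.  In this case, Yoneda's Lemma says
that the $\Gamma_{\cW}$-linear map
\begin{equation}
\label{equ:Yoneda}
  \Gamma_{\cW} \to s
  \;\;,\;\;
  a \mapsto ua
\end{equation}
is bijective.
\hfill $\Box$
\end{Construction}

\begin{Proposition}
\label{pro:surjective}
Let $\cW \subseteq \cF$ be an additive subcategory closed under
$d$-kernels and $d$-cokernels, and assume that $\Phi_{\Phi}$ has a
$\cW$-preenvelope.  Then $(\Gamma_{\cW},\cG_{\cW})$ is a $d$-homological
pair, and $\phi_{\cW} : (\Phi,\cF) \to (\Gamma_{\cW},\cG_{\cW})$ is an
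epimorphism with $(\phi_{\cW})_*(\cG_{\cW}) = \cW$.
\end{Proposition}

\begin{proof}
We drop the subscript $\cW$.  The equality $\phi_*(\cG) = \cW$ holds by
construction, and the rest follows from four claims.

Claim (i): {\em Some pair $(s,u)$ represents $U$.  Hence $\Gamma$ is
finite dimensional and $\Gamma_{\Gamma} \cong s \in \cG$.}

The image of $1$ under a $\cW$-preenvelope of $\Phi$ gives a pair
$(s,u)$ for which all the maps \eqref{equ:evaluation} are surjective.
Among the pairs with this property, choose one with $\dim_k s$ minimal.
Let $\alpha : s \to w$ be a morphism in $\cW$ with $\alpha(u) = 0$.  A
$d$-kernel of $\alpha$ provides $\kappa : w' \to s$ in $\cW$ with
$\Image\kappa = \Ker\alpha$.  So $u = \kappa(v)$ for some $v \in w'$,
and $v = \beta(u)$ for some $\beta : s \to w'$.  The endomorphism
$\omega = \kappa\beta$ fixes $u$.  By Fitting's Lemma,
$s' = \Image(\omega^n)$ is a summand of $s$ for large $n$.  It contains
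$u$, and the maps \eqref{equ:evaluation} are still surjective for
$(s',u)$.  Minimality gives $s = s' \subseteq \Ker\alpha$, so
$\alpha = 0$.  Thus $(s,u)$ represents $U$, and \eqref{equ:Yoneda} gives
the second assertion.

Claim (ii): {\em Each $x \in \mod(\Gamma)$ has a short
$\cG$-coresolution and a short $\cG$-resolution in $\mod(\Gamma)$.}

By Claim (i), $x$ is the cokernel of a $\Gamma$-linear map
$s^i \to s^j$.  This is a morphism in $\cW$, so a $d$-cokernel gives an
exact sequence
\[
  s^i \to s^j \to w^0 \to \cdots \to w^{d-1} \to 0
\]
with terms in $\cW$.  Its maps are $\Gamma$-linear by
\eqref{equ:linear}, so it yields a short $\cG$-coresolution of $x$.  In
particular, $x \cong \Ker(w^0 \to w^1)$ as $\Gamma$-modules, where
$w^1 = 0$ if $d=1$.  A $d$-kernel gives an exact sequence
\[
  0 \to w_{d-1} \to \cdots \to w_0 \to w^0 \to w^1
\]
with terms in $\cW$.  By \eqref{equ:linear} again, it yields a short
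$\cG$-resolution of $x$.

Claim (iii): {\em $\phi$ is an epimorphism of rings.}

Let $\beta : x \to y$ be a $\Phi$-linear map with
$x,y \in \mod(\Gamma)$.  Claim (ii) provides a $\Gamma$-linear
surjection $\pi : w \to x$ and a $\Gamma$-linear injection
$\iota : y \to w'$ with $w,w' \in \cG$.  The composition $\iota\beta\pi$
is $\Gamma$-linear by \eqref{equ:linear}, and hence so is $\beta$.  Thus
$\phi_*$ is full, and Remark \ref{rmk:ring_epi} applies.

Claim (iv): {\em $\cG$ is $d$-cluster tilting in $\mod(\Gamma)$.}

We can now view $\mod(\Gamma)$ as a full subcategory of $\mod(\Phi)$,
and $\cG = \cW$ as an additive subcategory of $\mod(\Gamma)$.  Let
$w,w' \in \cW$ and let $p_{\bullet} \to w$ be a free resolution in
$\mod(\Gamma)$.  Its terms are in $\cW \subseteq \cF$ by Claim (i).  For
$1 \leqslant n \leqslant d-1$, Lemma \ref{lem:shift} therefore gives
\[
  \Ext_{\Gamma}^n(w,w')
  = \Hl^n \Hom_{\Phi}(p_{\bullet},w')
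  \hookrightarrow \Ext_{\Phi}^n(w,w') = 0.
\]
So $\cG$ is $d$-rigid in $\mod(\Gamma)$.  Claim (ii) and Lemma
\ref{lem:recognition} complete the proof.
\end{proof}

\begin{Proposition}
\label{pro:injective}
Let $\phi : (\Phi,\cF) \to (\Gamma,\cG)$ be an epimorphism and set
$\cW = \phi_*(\cG)$.  Then $\phi$ is equivalent to $\phi_{\cW}$.
\end{Proposition}

\begin{proof}
Morphisms in $\cW$ are $\Gamma$-linear by Remark \ref{rmk:ring_epi}.
Hence the action of $\Gamma$ defines an algebra homomorphism
$\gamma : \Gamma \to \Gamma_{\cW}$ with $\gamma\phi = \phi_{\cW}$ and
$\gamma_*(\cG_{\cW}) = \cG$.  The pair $(\Gamma,1)$ represents $U$,
since $\Gamma \in \cW$ and
$\Hom_{\Phi}(\Gamma,w) = \Hom_{\Gamma}(\Gamma,w)$ for $w \in \cW$.  The
resulting bijection $\Gamma_{\cW} \to \Gamma$ from \eqref{equ:Yoneda}
sends $\gamma(b)$ to $b$, so $\gamma$ is bijective.
\end{proof}

{\em Proof }(of Theorem B).
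Equivalent epimorphisms give the same subcategory of $\cF$, so the map
is well defined by Proposition \ref{pro:well_defined}.  Since
$\Phi \in \cF$, Proposition \ref{pro:surjective} applies to each
subcategory in the target and shows surjectivity.  Proposition
\ref{pro:injective} shows injectivity.
\hfill $\Box$

\section{Proof of Theorem A}
\label{sec:A}

It remains to match $d$-pseudoflatness with closure under
$d$-extensions.

\begin{Proposition}
\label{pro:pseudoflat}
An epimorphism $\phi : (\Phi,\cF) \to (\Gamma,\cG)$ is $d$-pseudoflat if
and only if $\cG$ is closed under $d$-extensions in $\cF$.
\end{Proposition}

\begin{proof}
The modules $\Gamma$ and $\dual\Gamma$ are in $\cG \subseteq \cF$.
There is a natural isomorphism
\begin{equation}
\label{equ:duality}
  \Hom_{\Phi}(-,\dual\Gamma) \cong \dual( - \otimes_{\Phi} \Gamma ),
\end{equation}
which gives
$\Ext_{\Phi}^d(\Gamma,\dual\Gamma) \cong \dual\Tor_d^{\Phi}(\Gamma,\Gamma)$.
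So $\phi$ is $d$-pseudoflat precisely when
$\Ext_{\Phi}^d(\Gamma,\dual\Gamma) = 0$.

``If'': By Lemma \ref{lem:representatives} and closure under
$d$-extensions, each class in $\Ext_{\Phi}^d(\Gamma,\dual\Gamma)$ is
represented by an exact sequence
\[
  0 \to \dual\Gamma \to g_d \to \cdots \to g_1 \to \Gamma \to 0
\]
with $g_i \in \cG$.  The surjection $g_1 \to \Gamma$ is $\Gamma$-linear,
so it splits and the class is zero.

``Only if'': Let
\[
  E \;=\; ( 0 \to g' \to f_d \to \cdots \to f_1 \to g'' \to 0 )
\]
be a $d$-exact sequence in $\cF$ with $g',g'' \in \cG$.  Let
$p_{\bullet} \to g''$ be a free resolution in $\mod(\Gamma)$.  Its terms
are in $\cF$, so Lemma \ref{lem:shift} gives an exact sequence
\[
  0 \to \Hl^d \Hom_{\Phi}(p_{\bullet},\dual\Gamma)
    \to \Ext_{\Phi}^d(g'',\dual\Gamma)
    \to \Ext_{\Phi}^d(p_0,\dual\Gamma).
\]
The first term is $\Ext_{\Gamma}^d(g'',\dual\Gamma)$, which is zero
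because $\dual\Gamma$ is injective over $\Gamma$.  The last term is zero
by $d$-pseudoflatness.  Combined with the $d$-rigidity of $\cF$, this
shows
\[
  \Ext_{\Phi}^{[1,d]}(g'',\dual\Gamma) = 0.
\]
Now read $E$ as a resolution of $g''$ and apply Lemma \ref{lem:shift}
for $1 \leqslant n \leqslant d$.  It follows that
$\Hom_{\Phi}(E,\dual\Gamma)$ is exact, so $E \otimes_{\Phi} \Gamma$ is
exact by \eqref{equ:duality}.  The terms of $E \otimes_{\Phi} \Gamma$
are in $\cG$ by Proposition \ref{pro:well_defined}(ii); in particular,
it is a $d$-exact sequence in $\cF$.  Finally, the chain map
$\eta : E \to E \otimes_{\Phi} \Gamma$ is invertible on the end terms by
Remark \ref{rmk:ring_epi}.  If we use it to identify the end terms, then
it is a Yoneda equivalence from $E$ to a $d$-exact sequence with all
terms in $\cG$.
\end{proof}

{\em Proof }(of Theorem A).
By Proposition \ref{pro:pseudoflat}, the bijection of Theorem B
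restricts to a bijection from the equivalence classes of $d$-pseudoflat
epimorphisms to the functorially finite wide subcategories of $\cF$.
\hfill $\Box$

\end{document}
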